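\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{nb}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\sca}[1]{\langle #1\rangle}

\title[Maximal $\lambda_1$ in Hilbert geometry]{Maximal bottom of the spectrum and rigidity in Hilbert geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bottom of the spectrum of an $n$-dimensional Hilbert geometry is at most $(n-1)^2/4$. Colbois asked whether equality characterises the ellipsoid. We prove that it does not, in any dimension. In high dimension, a domain realising equality can even have any prescribed low-dimensional section. On the other hand, equality forces maximal volume growth and the integrability of a negative power of the Gauss curvature, and it does characterise the ellipsoid in the presence of a group of finite covolume. We also compute the asymptotic volume of balls for every convex domain, with no regularity assumption.
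\end{abstract}

\section*{Introduction}

This article is about the convex domains whose Hilbert geometry has the same bottom of the spectrum as hyperbolic space. We show that they need not be ellipsoids, nor even Gromov hyperbolic, and we find properties that they do share with the ellipsoid.

For a complete Riemannian $n$-manifold with $\mathrm{Ric}\geq-(n-1)$, Cheng \cite{cheng} proved that $\lambda_1\leq (n-1)^2/4$. Equality characterises hyperbolic space among the universal covers of closed manifolds \cite{wang}. It does not do so in general, as Lee's work on asymptotically hyperbolic Einstein metrics shows \cite{lee}. We study the corresponding problem for Hilbert geometries.

We first fix the definitions. A \emph{convex domain} is a non-empty bounded convex open set $\C\subset\R^n$. If the line through $z\in\C$ with direction $v\neq0$ leaves $\C$ at $z+t_+v$ and $z-t_-v$, the Hilbert norm of $v$ at $z$ is
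$$\|v\|_z=\frac12\Bigl(\frac1{t_+}+\frac1{t_-}\Bigr).$$
The associated length distance $d_\C$ is the Hilbert distance. Segments are geodesics, and we write $B(x,R)$ for the balls of $d_\C$. The Hilbert (or Busemann) measure is $\mu=\sigma_\C\,dz$, where $\sigma_\C(z)$ is the volume of the Euclidean unit ball divided by that of $\{v:\|v\|_z<1\}$. With $\|\cdot\|^*$ the dual norm, the bottom of the spectrum is
$$\lambda_1(\C)=\inf_f\frac{\int_\C(\|df\|^*)^2\,d\mu}{\int_\C f^2\,d\mu},$$
where $f$ ranges over the non-zero Lipschitz functions with compact support. All these objects are projectively invariant. The norm and the density decrease when the domain increases.

Colbois and Vernicos \cite{cv06} proved that a plane domain has $\lambda_1>0$ exactly when it is Gromov hyperbolic. In \cite{cv07} they found a non-hyperbolic domain of $\R^3$ with $\lambda_1>0$. Vernicos \cite{ver09} then showed that
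\begin{equation}\label{upper}
\lambda_1(\C)\leq\frac{(n-1)^2}{4}
\end{equation}
for every convex domain, with equality for the ellipsoid. This answered one half of a question of Colbois. The other half, stated in the introduction of \cite{ver09}, asks whether the ellipsoid is the only case of equality. (An analogue of \eqref{upper} for a linear Finsler Laplacian on regular domains is in \cite{bccv}.)

Let us call $\C$ \emph{extremal} when equality holds in \eqref{upper}. Our first result answers Colbois's question.

\begin{theo}\label{near}
For each $n\geq2$ there is $\varepsilon>0$ with the following property. Let $\psi$ be a function on $\{|y|\leq2\}\subset\R^n$ such that
$$\|\psi\|_{C^2}\leq\varepsilon,\qquad |D^2\psi(y)-D^2\psi(y')|\leq\frac{\varepsilon}{\log(10/|y-y'|)}.$$
Then the convex domain $\C_\psi=\{y:|y|<2,\ |y|^2<1+\psi(y)\}$ is extremal.
\end{theo}

So for each $\beta>0$ the extremal domains contain a $C^{2,\beta}$ neighbourhood of the ball. We will see that they contain no $C^2$ neighbourhood of it. In high dimension the failure of rigidity is much stronger.

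\begin{theo}\label{section}
For each $k\geq1$ there is an integer $n_k$ such that, for $n\geq n_k$, every convex domain $\D\subset\R^k$ is the intersection of $\R^k$ with an extremal domain $\C\subset\R^n$. Moreover, every projective automorphism of $\D$ extends to $\C$.
\end{theo}

Sections are isometrically embedded, and the Hilbert geometry of a triangle is a normed plane. Taking for $\D$ a triangle, we obtain:

\begin{cor}
In every dimension $n\geq n_2$ there is an extremal domain which is not Gromov hyperbolic and whose boundary contains segments.
\end{cor}

Thus in these dimensions no lower bound on $\lambda_1$ implies hyperbolicity, in contrast with \cite{cv06}. Extremality nevertheless has strong consequences. By Alexandrov's theorem \cite{schneider}, $\partial\C$ is twice differentiable almost everywhere. At such points we denote by $K$ its Gauss curvature and by $\nu$ its outer unit normal.

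\begin{theo}\label{necessary}
There are positive constants $c,C,\gamma$, depending only on $n$, such that every extremal domain $\C\subset\R^n$ has the following properties.
\begin{enumerate}
\item For $x\in\C$ and $R\geq1$, we have $c\,e^{(n-1)R}\leq\mu(B(x,R))\leq C\,e^{(n-1)R}$.
\item The function $K^{-\gamma}$ is integrable on $\partial\C$. In particular $K>0$ almost everywhere.
\item If a discrete group of projective automorphisms acts on $\C$ with finite covolume, then $\C$ is an ellipsoid.
\end{enumerate}
\end{theo}

For cocompact groups, (3) also follows from the entropy rigidity theorems of Crampon \cite{crampon} and Barthelm\'e, Marquis and Zimmer \cite{bmz}, together with Brooks's inequality \cite{brooks}.

The proof of Theorem \ref{necessary} requires the exact asymptotics of the volume of balls in a domain about which nothing is known beforehand. For $o\in\C$ and $p\in\partial\C$, let $p^-$ be the other end of the chord from $p$ through $o$. The \emph{centro-projective area} of Berck, Bernig and Vernicos \cite{bbv} is
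$$\A_o(\C)=\int_{\partial\C}\Bigl(\frac{2\,|o-p^-|}{|p-p^-|\,\sca{p-o,\nu(p)}}\Bigr)^{\frac{n-1}2}\sqrt{K(p)}\;dA(p).$$

\begin{theo}\label{volume}
For every convex domain $\C\subset\R^n$ and every $o\in\C$,
$$\lim_{R\to\infty}\frac{\mu(B(o,R))}{\sinh^{n-1}R}=\frac{\A_o(\C)}{n-1}.$$
Moreover $\mu(B(o,R))\leq Ce^{(n-1)R}$, where $C$ depends only on $n$.
\end{theo}

The formula was proved in \cite{bbv} when $n=2$ or when the boundary is $C^{1,1}$. To our knowledge the general case is new. The bound $n-1$ on the exponential growth rate is due to Tholozan \cite{tholozan}, with another proof by Vernicos and Walsh \cite{vw}. The argument given here is elementary.

We do not obtain a necessary and sufficient condition for extremality. Nor do we determine the least dimension in which a non-hyperbolic extremal domain exists.

The proofs are organised as follows. In Section \ref{sflex} we cut the domain into rays and compare the Hilbert measure along each ray with that of an osculating ellipsoid. A Hardy inequality absorbs the error. For Theorem \ref{section} the error is small because most directions in a space of high dimension are almost orthogonal to a given subspace of dimension $k+1$. In Section \ref{srig} we deduce maximal growth from extremality, then localise this information and use a covering argument. That section relies on a square integrability estimate for the Hilbert density. The estimate, and Theorem \ref{volume}, are proved in Section \ref{svol}, which is independent of Section \ref{srig} and of any spectral hypothesis.

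\medskip\noindent\textbf{Notation:} Throughout, $m=n-1$, and $\mathbb B(t)$ is the open Euclidean ball of radius $t$ centred at $0$. The letters $c,C$ denote positive constants which may change from line to line. Unless otherwise stated they depend only on $n$, and $f\asymp g$ means $cg\leq f\leq Cg$.

\section{A maximal bottom of the spectrum does not characterise the ellipsoid}\label{sflex}

In view of \eqref{upper}, Theorems \ref{near} and \ref{section} amount to the inequality $\lambda_1\geq m^2/4$. We begin with two tools common to both proofs.

\subsection{An inequality along rays}

The first lemma is a perturbed form of the Poincar\'e--Hardy inequality of hyperbolic space, for which see \cite{bgg}. It requires no derivative of the perturbation $b$. This matters because the Hilbert density need not be smooth.

\begin{lemme}\label{hardy}
Let $a$ be a non-decreasing $C^1$ function on $[0,\infty)$, with $a(0)=0$ and $a>0$ elsewhere. Let $b$ be a bounded measurable function with
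\begin{equation}\label{crit}
b\geq\frac12,\qquad (b-1)^2\leq\frac{a'}{4m\,a}+\frac1{16m^2(1+r)^2}.
\end{equation}
Then every Lipschitz function $f$ with bounded support in $[0,\infty)$ satisfies
$$\int_0^\infty f'^2\,e^{mr}ab\,dr\geq\frac{m^2}4\int_0^\infty f^2\,e^{mr}ab\,dr .$$
\end{lemme}

\begin{proof}
Write $f=e^{-mr/2}g$. The difference of the two sides is
$$I=\int(g'^2-mgg')\,ab=\int g'^2ab+\frac m2\int g^2a'-m\int gg'a\,(b-1).$$
Since $m|gg'(b-1)|\leq\frac14g'^2+m^2g^2(b-1)^2$, the hypothesis gives
$$I\geq\frac14\int g'^2a+\frac m4\int g^2a'-\frac1{16}J,\qquad J=\int\frac{g^2a}{(1+r)^2}.$$
An integration by parts yields
$$J=\int\frac{(g^2a)'}{1+r}\leq\int g^2a'+\frac J2+2\int g'^2a .$$
Hence $J\leq2\int g^2a'+4\int g'^2a$, and $I\geq(\frac m4-\frac18)\int g^2a'\geq0$.
\end{proof}

We use the lemma as follows. Suppose that, up to a null set, $\C$ is a disjoint union of segments going from an interior point to the boundary. Index them by $\omega$ and parametrise them by Hilbert arclength $r\in(0,\infty)$. Suppose that
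\begin{equation}\label{foliation}
\mu=h(\omega)\,e^{mr}a(r)\,b(r,\omega)\,dr\,d\omega ,
\end{equation}
where $a$ and each $b(\cdot,\omega)$ satisfy the hypotheses of Lemma \ref{hardy}. Since $|\partial_rf|\leq\|df\|^*$ almost everywhere, integration in $\omega$ shows that \emph{$\C$ is extremal}.

The second tool is the comparison with an ellipsoid. Let $q$ be a quadratic form of signature $(+,-,\dots,-)$ on $\R^{n+1}$. For $y,z\in\R^n$ we write $q(z)$ and $q(z,y)$ for the values of $q$ and of its polar form on $(1,z)$ and $(1,y)$. The projective ellipsoid $\{q>0\}$ has Hilbert density
$$\sigma_q(z)=|\det q|^{1/2}\,q(z)^{-(n+1)/2}.$$

\begin{lemme}\label{ellipsoid}
Let $z\in\C$ satisfy $q(z)>0$ and $q(z,y)>0$ for all $y\in\partial\C$. Suppose that $|q(y)|\,q(z)\leq\eta\,q(z,y)^2$ on $\partial\C$, with $\eta\leq1/2$. Then $|\sigma_\C(z)/\sigma_q(z)-1|\leq C\eta$.
\end{lemme}

\begin{proof}
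Take a projective map sending $z$ to $0$ and $\{q>0\}$ to $\mathbb B(1)$. It sends the hyperplane $q(z,\cdot)=0$ to infinity, and a point $y$ to a point $v$ with $1-|v|^2=q(y)q(z)/q(z,y)^2$. So the image of $\C$ lies between $\mathbb B(\sqrt{1-\eta})$ and $\mathbb B(\sqrt{1+\eta})$. We conclude by monotonicity of the density.
\end{proof}

\subsection{Domains close to the ball}

Let $\C$ be any convex domain containing $0$. For a unit vector $\theta$, let $p(\theta)=s_+\theta$ and $-s_-\theta$ be the two boundary points on the line $\R\theta$. Put
$$Q(s)=(s_+-s)(s+s_-),\qquad S=\tfrac12(s_++s_-).$$
The distance $r=d_\C(0,s\theta)$, for $0\leq s<s_+$, satisfies $ds/dr=Q/S$ and $\sinh r=sS/\sqrt{s_+s_-Q}$. Therefore
\begin{equation}\label{polar}
\mu=\alpha(r,\theta)\sinh^mr\,dr\,d\theta,\qquad
\alpha=(s_+s_-)^{m/2}S^{-n}\,Q(s)^{\frac{n+1}2}\,\sigma_\C(s\theta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{near}]
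For small $\varepsilon$ the function $\Phi=1-|y|^2+\psi$ satisfies $D^2\Phi\leq-\mathrm{Id}$, so $\C=\C_\psi$ is convex. Fix $\theta$ and let $p=p(\theta)$. Let $q$ be the homogenisation of the second order Taylor polynomial of $\Phi$ at $p$. Its coefficients are within $C\varepsilon$ of those of $1-|y|^2$.

For $y\in\partial\C$ and $d=|y-p|$, Taylor's formula gives
$$|q(y)|\leq\frac{\varepsilon d^2}{\log(10/d)},\qquad q(p,y)=\tfrac12\,d\Phi_p(y-p)\geq\frac{d^2}4 .$$
Also $q(0,y)\geq\frac12$. For $z=(1-t)p$ with $0<t\leq1$, it follows that
$$q(z,y)=(1-t)\,q(p,y)+t\,q(0,y)\geq c\,(t+d^2),$$
while $0<q(z)\leq Ct$. Treating separately $d\leq t^{1/4}$ and $d>t^{1/4}$, we find
$$\frac{|q(y)|\,q(z)}{q(z,y)^2}\leq\frac{C\varepsilon\,td^2}{(t+d^2)^2\log(10/d)}\leq\frac{C\varepsilon}{\log(10/t)} .$$
As $t\asymp e^{-2r}$, Lemma \ref{ellipsoid} gives $\sigma_\C(z)=\sigma_q(z)\bigl(1+O(\varepsilon/(1+r))\bigr)$.

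On the line $\R\theta$, the polynomial $q$ is a multiple of $(s_+-s)(s+\tilde s)$ with $|\tilde s-s_-|\leq C\varepsilon$. So $Q(s)/q(s\theta)$ is a constant times $1+O(\varepsilon t)$ for $0\leq s<s_+$. By \eqref{polar},
$$\alpha(r,\theta)=h(\theta)\,b(r,\theta),\qquad|b-1|\leq\frac{C\varepsilon}{1+r}.$$
This is \eqref{foliation} with $a=e^{-mr}\sinh^mr$, and \eqref{crit} holds when $\varepsilon$ is small.
\end{proof}

\subsection{Domains with a prescribed section}

In this subsection, \emph{constants depend only on $k$}, and not on $n$ or $\D$.

Let $\Gamma\subset\R^{k+1}$ be the open cone over $\{1\}\times\D$, and $\Gamma^*$ its dual cone. We use Vinberg's characteristic function \cite{vinberg}:
$$w(X)=\Bigl(\int_{\Gamma^*}e^{-\sca{P,X}}\,dP\Bigr)^{-1/(k+1)},\qquad X\in\Gamma .$$
The function $w$ is homogeneous of degree one. If $w(X_0)=1$, integration along the rays of $\Gamma^*$ gives
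\begin{equation}\label{mean}
w(X)=\bigl(\E\,\sca{P,X}^{-k-1}\bigr)^{-1/(k+1)},
\end{equation}
where $P$ is uniformly distributed in the convex body $\{P\in\Gamma^*:\sca{P,X_0}=1\}$.

By Minkowski's inequality for negative exponents, $w$ is concave. If $X\in\partial\Gamma\setminus\{0\}$, the probability that $\sca{P,X}\leq s$ is at least a multiple of $s^k$ for small $s$, so the expectation in \eqref{mean} is infinite. By Fatou's lemma, $w$ extends continuously by $0$ to $\partial\Gamma$.

\begin{lemme}\label{normal}
There are $\kappa\in(0,1]$ and $C$ with the following property. If $w(X_0)=1$, there are linear coordinates $X=(\tau,\xi)\in\R\times\R^k$ such that $X_0=(1,0)$ and, on $\overline\Gamma\setminus\{0\}$,
$$\tau>0,\qquad w^2\leq\tau^2-\kappa|\xi|^2,\qquad\bigl|\tau^2-|\xi|^2-w^2\bigr|\leq C\,|\xi|^3/\tau .$$
\end{lemme}

\begin{proof}
Put $\tau=\sca{\E P,X}$. Then $P=(1,\pi)$, where $\pi$ is uniform in a convex body of $\R^k$ with centroid $0$. Choose the coordinates $\xi$ so that $(k+2)\,\E\,\pi\otimes\pi=\mathrm{Id}$. A convex body in this position lies between two balls centred at $0$ whose radii depend only on $k$. By polarity, so does $\Gamma\cap\{\tau=1\}$.

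By homogeneity we may take $\tau=1$. Expanding \eqref{mean}, we get $w^2=1-|\xi|^2+O(|\xi|^3)$ for $|\xi|\leq c$. This proves both inequalities near $0$. They extend to the whole section, because $|\xi|\leq C$ there and the concave function $w$ decreases along the rays from $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{section}]
Put $N=n-k$ and write $w(x)$ for $w(1,x)$. We define
$$\C=\{(x,y)\in\D\times\R^N:\ |y|<w(x)\}.$$
This is a convex domain with $\C\cap\R^k=\D$, and $|y|=w(x)$ at every boundary point. A projective automorphism of $\D$ lifts to a linear automorphism of $\Gamma$ with determinant $\pm1$. The lift preserves $w$, so it extends to $\C$.

We use the rays
$$z=\bigl(x,\;w(x)\tanh r\cdot\theta\bigr),\qquad x\in\D,\quad\theta\in S^{N-1},$$
along which $r$ is Hilbert arclength. Fix $x$ and $\theta$. Take the coordinates of Lemma \ref{normal} at $X_0=(1,x)/w(x)$, and put $q=\tau^2-|\xi|^2-|y|^2$. Then $q(z)=w(x)^2/\cosh^2r$, and
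$$dx\,dy=w(x)^N\tanh^{N-1}r\,\cosh^{-2}r\;dr\,d\theta\,dx .$$
Consequently
\begin{equation}\label{fermi}
\mu=h(x)\,\sinh^{N-1}r\,\cosh^kr\;b\;dr\,d\theta\,dx,\qquad b=\sigma_\C(z)/\sigma_q(z).
\end{equation}
We now estimate $b$.

\smallskip\noindent\textbf{First step: the shape of $\C$ seen from $z$.}
Write $y=y_1\theta+\zeta$ with $\zeta\perp\theta$, and put
$$\tau'=\tau\cosh r-y_1\sinh r,\qquad\eta=y_1\cosh r-\tau\sinh r .$$
On the closed cone over $\C$ we have $|y_1|\leq w\leq\tau$, so $\tau'>0$ except at the vertex. We work in the affine chart $\tau'=1$, with coordinates $v=(\eta,\xi,\zeta)$. There $z$ is the origin and $q=1-|v|^2$.

Since $\tau^2-y_1^2=1-\eta^2$, the inequality $|y|^2\leq w^2\leq\tau^2-\kappa|\xi|^2$ shows that $\overline\C$ lies in the ellipsoid
$$\mathcal E=\{\eta^2+\kappa|\xi|^2+|\zeta|^2\leq1\}.$$
On $\partial\C$ we have $q=\tau^2-|\xi|^2-w^2$, and $2\tau\geq\tau+y_1=e^r(1+\eta)$. Hence
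\begin{equation}\label{shape}
(1+\eta)\,\bigl|1-|v|^2\bigr|\leq Ce^{-r}|\xi|^3\qquad\text{on }\partial\C .
\end{equation}
As $\kappa|\xi|^2\leq1-\eta^2\leq2(1+\eta)$, this gives $|1-|v|^2|\leq Ce^{-r}$ on all of $\partial\C$. (If $\eta=-1$, then $|v|=1$.)

Let $R_\C$ and $R_{\mathcal E}$ be the radial functions of $\C$ and $\mathcal E$ on the unit sphere of this chart. We have $R_\C\leq R_{\mathcal E}$ and $1\leq R_{\mathcal E}\leq\kappa^{-1/2}$. Write a unit vector as $u=(u_\eta,u_\xi,u_\zeta)$. If $|u_\eta|\leq\sqrt\kappa/2$, the boundary point $R_\C(u)u$ has $|\eta|\leq1/2$, and we use \eqref{shape}. Otherwise we use the uniform bound. In both cases
$$|R_\C(u)-1|\leq Ce^{-r}G(u),\qquad G(u)=|u_\xi|^3+|u_\eta|^3 .$$

\smallskip\noindent\textbf{Second step: averaging over directions.}
The radial function $R_H$ of the Hilbert unit ball at $z$ is the harmonic mean of $R_\C(u)$ and $R_\C(-u)$. As $G$ and $R_{\mathcal E}$ are even, we get $|R_H-1|\leq Ce^{-r}G$ and $R_H\leq R_{\mathcal E}$. With $du$ the uniform probability on the sphere, $1/b=\int R_H^n\,du$. So
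$$\Bigl|\frac1b-1\Bigr|\leq n\int|R_H-1|\,R_{\mathcal E}^{n-1}\,du\leq Cn\,e^{-r}\int G\,R_{\mathcal E}^n\,du .$$
Let $T$ be the linear map which multiplies $\xi$ by $\kappa^{-1/2}$ and fixes $\eta$ and $\zeta$. It sends the closed unit ball onto $\mathcal E$. The measure $R_{\mathcal E}^n\,du$ is therefore $\kappa^{-k/2}$ times the image of $du$ under $u\mapsto Tu/|Tu|$. Since $|Tu|\geq1$, we have $G(Tu/|Tu|)\leq\kappa^{-3/2}G(u)$. Finally, each coordinate of $u$ has fourth moment at most $3/n^2$, so $\int G\,du\leq Cn^{-3/2}$. Altogether,
$$|1/b-1|\leq Ce^{-r}n^{-1/2}.$$
For $n$ larger than a constant depending only on $k$, this gives $|b-1|\leq e^{-r}/2$.

\smallskip\noindent\textbf{Conclusion.}
Formula \eqref{fermi} has the form \eqref{foliation} with $a=e^{-mr}\sinh^{N-1}r\cosh^kr$. If $n\geq4k+1$, then $a(0)=0$ and
$$\frac{a'}a=(N-1)(\coth r-1)-k(1-\tanh r)\geq2(n-2k-1)e^{-2r}\geq m\,e^{-2r}.$$
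So \eqref{crit} holds, and $\C$ is extremal.
\end{proof}

\section{From a maximal bottom of the spectrum to the curvature of the boundary}\label{srig}

This section proves Theorem \ref{necessary}. We first recall some standard facts.

We call $\C$ \emph{normalised} if $\mathbb B(1)\subset\C\subset\mathbb B(n)$. By Benz\'ecri \cite{benzecri}, the projective group acts properly on pointed convex domains, and every pointed domain $(\C,x)$ can be sent to a normalised one with $x$ going to $0$. In particular, for fixed $\rho$,
\begin{equation}\label{balls}
c(\rho)\leq\mu(B(x,\rho))\leq C(\rho);
\end{equation}
explicit constants are given in \cite{cv06}.

If $d_\C(x,y)\leq\rho$, then $y=tx+(1-t)p$ with $p\in\partial\C$ and $t\geq e^{-2\rho}$. Hence
\begin{equation}\label{harnack}
y+e^{-2\rho}(\C-x)\subset\C .
\end{equation}
It follows that $\sigma_\C$, and every affine function positive on $\C$, vary by a bounded factor on a Hilbert ball of bounded radius.

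We regard the function $\alpha$ of \eqref{polar} as a continuous function on $\C\setminus\{0\}$. In a normalised domain, $Q\asymp1-s/s_+\asymp e^{-2r}$, so that
\begin{equation}\label{alpha}
\alpha(z)\asymp\sigma_\C(z)\,e^{-(n+1)d_\C(0,z)} .
\end{equation}
Thus $\alpha$ also varies by a bounded factor on Hilbert balls of bounded radius.

We will use the following proposition, proved in Section \ref{svol}.

\begin{prop}\label{tool}
Let $\C$ be a convex domain with $\mathbb B(1)\subset\C\subset\mathbb B(\Lambda)$.
\begin{enumerate}
\item For $R\geq1$, we have $\int_R^{R+1}\!\int\alpha^2\,d\theta\,dr\leq C(n,\Lambda)$.
\item Let $p$ be a point where $\partial\C$ is twice differentiable. Let $z$ tend to $p$ along a segment issued from an interior point, and let $\delta$ be the distance from $z$ to the tangent hyperplane at $p$. Then $(2\delta)^{(n+1)/2}\sigma_\C(z)\to\sqrt{K(p)}$. If $K(p)>0$, there are projective maps sending $z$ to $0$ under which the images of $\C$ tend to $\m B(1)$.
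\item For almost every $\theta$, $\alpha(r,\theta)$ has a limit $\alpha_\infty(\theta)$ as $r\to\infty$. It satisfies $\int\alpha_\infty\,d\theta=\A_0(\C)$, and $\alpha_\infty(\theta)\asymp\sqrt{K(p(\theta))}$ when $\C$ is normalised.
\end{enumerate}
\end{prop}

By (1), the functions $\alpha(R+\cdot,\cdot)$ on $[0,1]\times S^{n-1}$ are bounded in $L^2$. So they converge to $\alpha_\infty$ in $L^1$. For normalised domains, Fatou's lemma also gives $\int\alpha_\infty^2\,d\theta\leq C$.

\subsection{Volume of balls}

Let $\C$ be extremal, let $x\in\C$, and put $r=d_\C(x,\cdot)$. Following Brooks \cite{brooks}, we test $\lambda_1$ on $e^{-mr/2}g(r)$, where $g$ is Lipschitz with bounded support. Since $\|dr\|^*\leq1$, we obtain
\begin{equation}\label{test}
\int_\C\bigl(g'(r)^2-m\,g(r)g'(r)\bigr)e^{-mr}\,d\mu\geq0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{necessary} (1)]
Let $R\geq1$. Take $g=e^{m(r-1)/2}$ on $[0,1]$, $g=1$ on $[1,R]$, and let $g$ decrease linearly to $0$ on $[R,R+1]$. Then \eqref{test} gives
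$$\frac{m^2}4\,e^{-m}\mu(B(x,1))\leq(m+1)\,e^{-mR}\mu(B(x,R+1)).$$
Together with \eqref{balls}, this is the lower bound. The upper bound is part of Theorem \ref{volume}.
\end{proof}

By Theorem \ref{volume}, there is therefore $c_0=c_0(n)>0$ such that
\begin{equation}\label{area}
\A_x(\C)\geq c_0\qquad\text{for every extremal $\C$ and every }x\in\C .
\end{equation}
This is the only consequence of extremality needed for parts (2) and (3). Before proving them, we show that the condition on the modulus of continuity cannot be removed from Theorem \ref{near}.

\begin{prop}
There are non-extremal domains $\C_\psi$ with $\psi$ smooth and $\|\psi\|_{C^2}$ arbitrarily small.
\end{prop}

\begin{proof}
Let $\C$ be extremal and contain $0$. Apply \eqref{test} with $x=0$ and with $g$ piecewise linear, equal to $0$ on $[0,R]$, to $1$ on $[2R,R']$, and to $0$ beyond $2R'$. Letting $R'\to\infty$, we get
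$$\frac m2\,\A_0(\C)\geq\int_R^{2R}\!\!\int\frac{m(r-R)-1}{R^2}\,(1-e^{-2r})^m\,\alpha\,d\theta\,dr .$$
For fixed $R$, the right-hand side is continuous in $\C$ for the Hausdorff topology. When $\C$ is the ball, $\alpha=1$, and the right-hand side tends to $\frac m2|S^{n-1}|$ as $R\to\infty$. Hence extremal domains $\C_j$ tending to the ball satisfy $\liminf\A_0(\C_j)\geq|S^{n-1}|$.

Now fix a small $\varepsilon$ and put $\psi_j=\varepsilon j^{-2}\cos(jy_1)$. The domains $\C_{\psi_j}$ tend to the ball in the $C^1$ sense, and their curvature is
$$K_j(p)=1+\tfrac\varepsilon2(1-p_1^2)\cos(jp_1)+o(1).$$
By strict concavity of the square root, $\lim\A_0(\C_{\psi_j})<|S^{n-1}|$. So $\C_{\psi_j}$ is not extremal for large $j$.
\end{proof}

\subsection{Gauss curvature}

Inequality \eqref{area} concerns the whole boundary as seen from $x$. We need it for the part of the boundary that lies behind $x$, as seen from another point $o$. The first lemma says that the rest contributes little.

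\begin{lemme}\label{shadow}
For every $\varepsilon>0$ there is $\rho=\rho(n,\varepsilon)$ with the following property. Let $\C$ be normalised and $o\in\C$. Let $U$ be the set of $\theta$ such that the segment $[o,p(\theta)]$ misses $B(0,\rho)$. Then $\int_U\alpha_\infty\,d\theta\leq\varepsilon$.
\end{lemme}

\begin{proof}
For a Borel set $U\subset S^{n-1}$, let $U_R\subset\C$ be the set of points with $r=R$ and $\theta\in U$. Let $N_t(U_R)$ be its open $t$-neighbourhood for $d_\C$.

Choose a maximal $2$-separated subset of $U_R$. By \eqref{balls}, it has at most $C\mu(N_1(U_R))$ points. The balls of radius $R'+2$ about these points cover $\{\theta\in U,\ R\leq r\leq R+R'\}$, and each has volume at most $Ce^{mR'}$. Dividing by $e^{m(R+R')}$ and letting $R'\to\infty$, we get
\begin{equation}\label{usc}
\int_U\alpha_\infty\,d\theta\leq Ce^{-mR}\mu(N_1(U_R)).
\end{equation}

Suppose the lemma fails. Take counterexamples $\C_j,o_j,U^j$ with $\rho=j$. We may assume that $\C_j\to\C$ and $o_j\to o\in\overline\C$. Let $\Sigma$ be the closed set of $\theta$ such that $[o,p(\theta)]\subset\partial\C$.

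Distances and densities converge locally uniformly in $\C$. Hence every limit of points of the $U^j$ belongs to $\Sigma$. For each fixed $R$, inequality \eqref{usc} then gives
$$\varepsilon\leq Ce^{-mR}\mu(N_2(\Sigma_R))\leq C\int_{R-2}^{R+2}\!\!\int\alpha\,\mathbf 1_{N_2(\Sigma_R)}\,d\theta\,dr ,$$
where the quantities on the right are those of $\C$. We show that the last integral tends to $0$ as $R\to\infty$. By the $L^2$ bound, it suffices to show that the integrand tends to $0$ for almost every $\theta$.

If $K(p(\theta))=0$, then $\alpha\to0$. Suppose that $K(p)>0$ and $p=p(\theta)\neq o$. Then $p$ lies on no segment of $\partial\C$, so $\theta\notin\Sigma$. Let $z\to p$, $z'\to p'$ and $d_\C(z,z')\leq2$. By \eqref{harnack}, $p+e^{-4}(p-p')\in\overline\C$. Since $p$ is an extreme point, $p'=p$. As $\Sigma$ is closed, the ray $\theta$ misses $N_2(\Sigma_R)$ for large $R$. This gives the contradiction.
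\end{proof}

From now on $\C$ is extremal and normalised.

\begin{lemme}\label{local}
There are constants $\rho$ and $C_1>1$, depending only on $n$, such that for every $x\in\C\setminus\{0\}$ the set
$$\bigl\{(r,\theta)\in B(x,\rho):\ C_1^{-1}\alpha(x)\leq\alpha_\infty(\theta)\leq C_1\alpha(x)\bigr\}$$
has Hilbert measure at least $c$.
\end{lemme}

\begin{proof}
Let $g$ be a projective map with $g(x)=0$ and $\C'=g\C$ normalised. Put $o=g(0)$. Primes refer to $\C'$. Let $\rho_0$ be given by Lemma \ref{shadow} for $\varepsilon=c_0/2$.

By \eqref{area} and that lemma, the directions of the points $p'$ for which $[o,p']$ meets $B'(0,\rho_0)$ carry at least $c_0/2$ of $\int\alpha'_\infty$. Since $\int\alpha_\infty'^2\leq C$, the directions where $\alpha'_\infty$ is very large or very small contribute at most $c_0/4$. So there is a set $W\subset\partial\C'$ of area at least $c$ on which $K'\asymp1$ and $[o,p']$ meets $B'(0,\rho_0)$.

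The ball $B'(0,\rho_0)$ is at Euclidean distance at least $c$ from $\partial\C'$. For $p'\in W$, the tangent hyperplane $T_{p'}$ is therefore at distance at least $c$ from a point of $[o,p']$, hence also from $o$. Moreover $[o,p']$ contains a segment of Euclidean length at least $c$ inside $B'(0,\rho_0+1)$. In the coordinates $o+t(p'-o)$, Lebesgue measure is $t^m\operatorname{dist}(o,T_{p'})\,dt\,dA(p')$, and $\sigma_{\C'}\geq c$. So the segments $[o,p']$, $p'\in W$, fill a subset of $B'(0,\rho_0+1)$ of Hilbert measure at least $c$.

It remains to show that $\alpha_\infty(\theta)\asymp\alpha(x)$ when $p'=g(p(\theta))\in W$. We then take $\rho=\rho_0+1$.

Let $z$ tend to $p(\theta)$ along the ray $\theta$, beyond a point $z_0\in B(x,\rho_0)$ of that ray. Then
$$d_\C(0,z)=d_\C(0,x)+d_\C(x,z)+O(1).$$
Let $L$ be the denominator of $g$, an affine function positive on $\C$. The Jacobian of $g$ is a constant multiple of $L^{-n-1}$. We claim that $L(z)\asymp L(x)$.

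On a normalised domain, a positive affine function is at most $n+1$ times its value at $0$. Applied to the affine function $1/(L\circ g^{-1})$ on $\C'$, this gives $L(x)\leq(n+1)L(z)$. Applied to $L$ on $\C$, it gives $L(0)\geq L(z)/(n+1)$. Since $z_0\in[0,z]$, we get $L(z)\leq(n+1)L(z_0)\leq CL(x)$. This proves the claim.

By invariance of $\mu$, it follows that $\sigma_\C(z)/\sigma_\C(x)\asymp\sigma_{\C'}(gz)$. With \eqref{alpha},
$$\frac{\alpha(z)}{\alpha(x)}\asymp\sigma_{\C'}(gz)\,e^{-(n+1)d_{\C'}(0,gz)} .$$
When $gz$ is close to $p'$, the quantity $e^{-2d_{\C'}(0,gz)}$ is comparable to the distance from $gz$ to $T_{p'}$. By Proposition \ref{tool} (2), the right-hand side is then comparable to $\sqrt{K'(p')}\asymp1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary} (2)]
Finiteness of $\int K^{-\gamma}$ is projectively invariant, so we may assume that $\C$ is normalised. Let $\mathcal O(x,t)\subset S^{n-1}$ be the set of rays which meet $B(x,t)$. Take $\rho$ from Lemma \ref{local} and put $\rho_1=4\rho+1$.

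Suppose that $d_\C(0,x)\geq\rho_1+2$. On $B(x,\rho_1+1)$, the density of $\mu$ with respect to $dr\,d\theta$ is comparable to $D(x)=\alpha(x)e^{m\,d_\C(0,x)}$. A ray which meets $B(x,\rho_1)$ spends length at least $1$ in $B(x,\rho_1+1)$. So $|\mathcal O(x,\rho_1)|\leq C/D(x)$, by \eqref{balls}. A ray spends length at most $2\rho$ in $B(x,\rho)$. Lemma \ref{local} therefore gives
\begin{equation}\label{portion}
\bigl|\{\theta\in\mathcal O(x,\rho):\ C_1^{-1}\alpha(x)\leq\alpha_\infty(\theta)\leq C_1\alpha(x)\}\bigr|\geq\frac c{D(x)}\geq c\,|\mathcal O(x,\rho_1)|.
\end{equation}

Let $\lambda_0=\lambda_0(n)>0$ be a lower bound for $\alpha$ on $B(0,\rho_1+2)\setminus\{0\}$, and let $0<\lambda<\lambda_0$. Each ray $\theta$ with $\alpha_\infty(\theta)<\lambda$ contains a point $x_\theta$ with $\alpha(x_\theta)=\lambda$. This point lies outside $B(0,\rho_1+2)$.

Among these points, select a family $(x_i)$ with the sets $\mathcal O(x_i,\rho)$ pairwise disjoint. We do so by increasing integer part of the distance to $0$, taking a maximal family at each stage. We claim that the sets $\mathcal O(x_i,\rho_1)$ cover $\{\alpha_\infty<\lambda\}$.

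Indeed, let $y=x_\theta$. By maximality, some ray contains points $y'\in B(y,\rho)$ and $x'\in B(x_i,\rho)$, for an index $i$ with $d_\C(0,x_i)\leq d_\C(0,y)+1$. Write $x'=ty'$.
\begin{itemize}
\item If $t\leq1$, the homothety of ratio $t$ maps $\C$ into itself and so does not increase distances. Hence $ty\in B(x_i,2\rho)$.
\item If $t>1$, then $d_\C(x',y')\leq2\rho+1$, and so $y\in B(x_i,\rho_1)$.
\end{itemize}
In both cases $\theta\in\mathcal O(x_i,\rho_1)$, which proves the claim.

Put $M(\lambda)=|\{\alpha_\infty<\lambda\}|$. Summing \eqref{portion} over $i$, we obtain
$$M(\lambda/C_1)\leq M(\lambda)\leq C_2\bigl(M(2C_1\lambda)-M(\lambda/C_1)\bigr),$$
with $C_2=C_2(n)$. Therefore $M(\lambda/C_1)\leq\frac{C_2}{1+C_2}\,M(2C_1\lambda)$ for every $\lambda<\lambda_0$. By iteration, $M(\lambda)\leq C\lambda^{\beta}$ for some $\beta=\beta(n)>0$. Since $\alpha_\infty\asymp\sqrt K$ and $d\theta\asymp dA$, the function $K^{-\beta/4}$ is integrable.
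\end{proof}

\subsection{Groups of finite covolume}

\begin{proof}[Proof of Theorem \ref{necessary} (3)]
Let $H$ be the group. For $\eta>0$, let $\mathcal G_\eta$ be the set of points $z\in\C$ which some projective map sends to $0$ while placing $\C$ between $\mathbb B(1)$ and $\mathbb B(1+\eta)$. This set is $H$-invariant. By Proposition \ref{tool} (2), every ray which ends at a point with $K>0$ eventually stays in $\mathcal G_\eta$. Fatou's lemma and \eqref{area} give
$$\liminf_{R\to\infty}e^{-mR}\mu(\mathcal G_\eta\cap B(0,R))\geq c,$$
with $c$ independent of $\eta$.

Let $\mathcal T_\ell$ be the complement of $H\cdot B(0,\ell)$. Then $\mu(\mathcal T_\ell/H)\to0$ as $\ell\to\infty$. By unfolding and Theorem \ref{volume},
\begin{align*}
\int_{\C/H}\mu\bigl(\mathcal T_\ell\cap B(x,R+1)\bigr)\,d\mu(x)&=\int_{\mathcal T_\ell/H}\mu(B(y,R+1))\,d\mu(y)\\
&\leq Ce^{mR}\mu(\mathcal T_\ell/H).
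\end{align*}
We have $B(0,R)\subset B(x,R+1)$ for $x\in B(0,1)$, and the image of $B(0,1)$ in $\C/H$ has positive measure. So we can fix $\ell$ such that $\mu(\mathcal T_\ell\cap B(0,R))\leq\frac c2e^{mR}$ for all $R$.

It follows that $\mathcal G_\eta\not\subset\mathcal T_\ell$. Hence $\mathcal G_\eta$ meets $B(0,\ell)$ for every $\eta$. Let $\eta\to0$. By properness of the action on pointed domains, the corresponding projective maps have a convergent subsequence. Its limit sends $\C$ to the ball.
\end{proof}

\section{Asymptotic volume of balls}\label{svol}

We now prove Proposition \ref{tool} and Theorem \ref{volume}, for an arbitrary convex domain. The pointwise limit of the density is already in \cite{bbv}. The difficulty is to pass to the limit under the integral sign, and this is where \cite{bbv} uses regularity. We replace regularity by a bound in $L^2$.

\subsection{Square integrability of the density}

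The idea is to bound $\sigma_\C^2$ by the Monge--Amp\`ere density of a convex function, whose integral is the volume of a gradient image. The Monge--Amp\`ere equation of affine spheres plays a related role in \cite{tholozan}. An explicit function is enough here.

\begin{theo}\label{ltwo}
If $\mathbb B(1)\subset\C$, then for $0<t<1$,
$$\int_{(1-t)\C}\sigma_\C(z)^2\,dz\leq C\,t^{-n}.$$
\end{theo}

\begin{proof}
Let $\C^\circ$ be the polar body and put
$$\varphi(z)=\int_{\C^\circ}(1-\sca{\pi,z})^{-n-1}\,d\pi .$$
The map $\pi\mapsto P=\pi/(1-\sca{\pi,z})$ sends $\C^\circ$ onto $(\C-z)^\circ$, with Jacobian $(1-\sca{\pi,z})^{-n-1}$. Let $\E$ denote the mean for $P$ uniform in $(\C-z)^\circ$, and put $\mathcal M=\E\,P\otimes P$. Differentiating under the integral, we find $\nabla\log\varphi=(n+1)\,\E P$ and
$$D^2\log\varphi=(n+1)(n+2)\,\mathcal M-(n+1)^2\,\E P\otimes\E P\geq(n+1)\,\mathcal M .$$
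In particular $\nabla\log\varphi$ is injective.

The norm $\|v\|_z$ is half the oscillation of $\sca{\cdot,v}$ on $(\C-z)^\circ$. It is thus at most the maximum $h$ of $|\sca{\cdot,v}|$ on this body. Consider the homothetic copy of the body with ratio $1/4$, centred at a point where $h$ is attained. On this copy, $|\sca{P,v}|\geq h/2$. So $\|v\|_z^2\leq C\mathcal M(v,v)$, and
$$\sigma_\C(z)^2\leq C\det\mathcal M\leq C\det D^2\log\varphi(z).$$

If $z\in(1-t)\C$, then $\C-z\supset\mathbb B(t)$, so $|\nabla\log\varphi(z)|\leq(n+1)/t$. By the change of variables formula, the integral of $\det D^2\log\varphi$ over $(1-t)\C$ is at most the volume of $\mathbb B((n+1)/t)$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition \ref{tool}]
(1) Here constants depend on $n$ and $\Lambda$. For $R\leq r\leq R+1$, formula \eqref{polar} gives $\alpha\asymp\sigma_\C\,e^{-(n+1)R}$, and $dz\asymp e^{-2R}\,dr\,d\theta$. The ball $B(0,R+1)$ lies in $(1-t)\C$ for some $t\asymp e^{-2R}$. By Theorem \ref{ltwo},
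$$\int_R^{R+1}\!\!\int\alpha^2\,d\theta\,dr\leq Ce^{-2nR}\int_{(1-t)\C}\sigma_\C^2\,dz\leq C .$$

(2) Take orthonormal coordinates $(x,y)\in\R^m\times\R$ centred at $p$, with the $y$-axis along the inner normal. Near $p$, the boundary is a graph $y=\frac12\mathcal H(x)+o(|x|^2)$. Here $\mathcal H$ is a non-negative quadratic form with determinant $K(p)$.

Apply the map $(x,y)\mapsto(x/\sqrt\delta,\,y/\delta)$. The image of $z$ tends to $(0,1)$, and the image of $\C$ tends to $\{y>\frac12\mathcal H(x)\}$ on compact sets. The Hilbert norm at the image of $z$ therefore tends to the seminorm $\frac12\sqrt{y^2+2\mathcal H(x)}$. So the density there tends to $2^{-(n+1)/2}\sqrt{K(p)}$, also when $K(p)=0$. The map has Jacobian $\delta^{-(n+1)/2}$, which gives the stated limit.

If $K(p)>0$, the limit is a paraboloid. A fixed projective map sends it to $\mathbb B(1)$ and sends $(0,1)$ to $0$. This gives the last assertion, after a translation tending to the identity.

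(3) For $z=(1-t)p$ with $p=p(\theta)$, we have $\delta=t\sca{p,\nu}$ and $Q/t\to2s_+S$. We insert (2) in \eqref{polar} and use $d\theta=\sca{p,\nu}\,s_+^{-n}\,dA$. This gives
$$\alpha_\infty(\theta)\,d\theta=\Bigl(\frac{s_-}{S\,\sca{p,\nu}}\Bigr)^{m/2}\sqrt{K(p)}\;dA(p),$$
which is the integrand of $\A_0(\C)$. In a normalised domain, $s_\pm$ and $\sca{p,\nu}$ lie in $[1,n]$, so $\alpha_\infty\asymp\sqrt K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
After a translation and a dilation, which change neither side of the formula, we may assume that $o=0$ and $\mathbb B(1)\subset\C$. By Proposition \ref{tool}, the functions $\alpha(R+\cdot,\cdot)$ on $[0,1]\times S^{n-1}$ are bounded in $L^2$ and converge almost everywhere to $\alpha_\infty$. Hence they converge in $L^1$. By \eqref{polar},
$$\mu\bigl(B(0,R+1)\setminus B(0,R)\bigr)=\bigl(\A_0(\C)+o(1)\bigr)\int_R^{R+1}\sinh^mr\,dr .$$
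Summing over successive shells gives the limit.

For the uniform bound, we normalise $\C$ at $o$. By Proposition \ref{tool} (1) and the Cauchy--Schwarz inequality, the shell above has measure at most $Ce^{mR}$ for $R\geq1$, with $C=C(n)$. The remaining central ball is controlled by the local bound \eqref{balls}.
\end{proof}

\end{document}
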